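# The price of sampling without replacement in coordinate descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coordinate descent is usually analysed with independently sampled coordinates, but it is commonly run with a fresh random permutation in each epoch. Whether the two have the same complexity is a long-standing question. We show that for every smooth convex function, random permutations attain the classical guarantees for independent sampling up to a factor of 2. The constant in our one-epoch bound is optimal. With a separable constraint or regulariser the answer changes: the worst-case loss is of order exactly $n^{1/3}$, where $n$ is the number of blocks. If the smooth part is quadratic, as in the Lasso and the dual SVM, the loss is only a constant factor and an additive logarithm.

## 1. The question and previous work

Chorobura and Necoara [1] analyse coordinate methods under independent sampling and under cyclic order. Their cyclic bounds are worse by a factor that grows with the number of blocks. In their experiments, cyclic order needs hundreds to thousands of times more epochs. This raises a basic question: **can a method visit every block once per epoch and keep the complexity of independent sampling?**

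### Setting

Let $\mathbb R^d=E_1\oplus\dots\oplus E_n$ be an orthogonal decomposition into $n\ge2$ blocks, and let $x^i$ be the component of $x$ in $E_i$. We minimise $F=f+h$, where $h(x)=\sum_i h_i(x^i)$ and each $h_i$ is proper, closed and convex. The function $f$ is differentiable and satisfies

$$f(x+z)\le f(x)+\langle\nabla f(x),z\rangle+\tfrac12\|z\|^2\qquad(z\in E_i,\ 1\le i\le n),\tag{S}$$

$$f(y)\ge f(x)+\langle\nabla f(x),y-x\rangle+\tfrac\mu2\|y-x\|^2 .\tag{C}$$

Necessarily $\mu\le1$. Negative $\mu$ allows nonconvex $f$. General block Lipschitz constants $L_i$ reduce to (S) by rescaling, so all quantities are measured in the usual norm $(\sum_i L_i\|x^i\|^2)^{1/2}$.

A *step* in block $i$ is the standard proximal step of size $1/L_i$:

$$x\leftarrow x+\arg\min_{z\in E_i}\Big\{\langle\nabla f(x),z\rangle+\tfrac12\|z\|^2+h_i(x^i+z)\Big\}.$$

A *shuffled epoch* takes one step in each block, in a fresh uniformly random order. Write $X_K$ for the iterate after $K$ shuffled epochs. Write $D(x)$ for the expected decrease of $F$ in one shuffled epoch started at $x\in\operatorname{dom}h$.

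### Previous results

- **Independent sampling.** For $\mu>0$, $n$ steps contract the expected gap by $(1-\mu/n)^n$, with or without $h$ [2, 3]. For $\mu=0$ and $h=0$, the expected gap after $nK$ steps is at most $2R^2/K$, where $R$ is the radius of the initial sublevel set [2].
- **Arbitrary orders.** Bounds such as [4] apply to shuffling, but they involve the global Lipschitz constant, which can be as large as $n$. Cyclic order can really be slower by a factor of order $n^2$ [5].
- **Shuffling on general quadratics.** Oswald and Zhou [6] obtain a bound that still involves the largest eigenvalue. Sun, Luo and Ye [7] control the expected iterate, which does not control the expected error. The matrix inequality conjectured by Recht and Ré as a route to such comparisons is false [8].
- **Shuffling on structured quadratics.** Sharp results are known for special Hessians [9, 10, 11].
- **Stability arguments.** These treat without-replacement SGD and Kaczmarz methods [12], and so bear on unconstrained quadratics. They rely on nonexpansive updates, which coordinate steps on general convex functions are not.

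For general strongly convex $f$, the best one-epoch factor I know in terms of $n$ and $\mu$ is $1-\Theta(\mu/n)$. The first step alone already gives this. My account of the literature is from memory.

## 2. Results

**Theorem 1 (smooth problems).** Let $h=0$ and assume (S) and (C), with any $\mu\le1$. For all $x,y$,

$$D(x)\ \ge\ \frac12\Big[f(x)-f(y)-\frac{1-\mu}2\|y-x\|^2\Big].$$

Thus one shuffled epoch closes at least half the gap between $f$ and its Moreau envelope. Neither $n$ nor a global Lipschitz constant appears.

**Corollary 2.** Let $h=0$ and $f^*=\inf f>-\infty$.

(a) If $\mu>0$, then $\mathbb Ef(X_K)-f^*\le(1-\mu/2)^K(f(X_0)-f^*)$. The constant $1/2$, here and in Theorem 1, cannot be replaced by a larger absolute constant.

(b) If $\mu=0$, $x^*$ is a minimiser, and $R=\sup\{\|x-x^*\|:f(x)\le f(X_0)\}<\infty$, then $\mathbb Ef(X_K)-f^*\le 4R^2/(K+8)$.

(c) If $\mu\le0$, put $\nu=1+2|\mu|$ and $p(x)=\arg\min_y\{f(y)+\frac\nu2\|y-x\|^2\}$. Then
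$$\min_{k<K}\mathbb E\|\nabla f(p(X_k))\|^2\le 4\nu\,(f(X_0)-f^*)/K.$$

(d) If $\mu>0$, an accelerated method built from shuffled epochs reduces the expected gap by a factor $\varepsilon\in(0,1)$ in $O\big(\mu^{-1/2}\log\frac n\mu\,\log\frac n{\mu\varepsilon}\big)$ epochs.

Since $(1-\mu/2)^2\le(1-\mu/n)^n$, two shuffled epochs always meet the classical guarantee for $n$ independent steps.

**Theorem 3 (composite problems).** Let $f$ be convex and satisfy (S), and let $x^*$ minimise $F$. Put $G=F(x)-F^*>0$ and $r=\|x-x^*\|$. Then

$$D(x)\ge\frac{G^2}{58\,n^{1/3}\,(G+34r^2)}.$$

If $f$ is quadratic, then also

$$D(x)\ge\frac{G^2}{(96+32\log_2n)\,G+384r^2}.$$

**Theorem 4 (the exponent $1/3$ is optimal).** There is $c>0$ such that for every large $n$ there are a problem and a starting point with the following properties. The blocks are scalar, $h$ is the indicator of $\mathbb R^n_+$, and $f$ satisfies (S) and (C) with $\mu=1/2$. With probability tending to 1 as $n\to\infty$,

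$$F(X_K)-F^*\ge0.99\,(F(X_0)-F^*)\qquad\text{for all }K\le cn^{1/3}.$$

On this problem, independent sampling contracts the expected gap by $e^{-1/2}$ every $n$ steps.

For $\kappa=1/\mu>0$ we have $r^2\le2\kappa G$. The number of epochs needed to halve the expected gap is therefore as follows.

| Problem | Independent sampling | Shuffling (this paper) |
|---|---|---|
| smooth | $O(\kappa)$ | $O(\kappa)$ |
| quadratic + separable | $O(\kappa)$ | $O(\kappa+\log n)$ |
| smooth + separable | $O(\kappa)$ | $O(n^{1/3}\kappa)$, and $\Theta(n^{1/3})$ at $\kappa=2$ |

Theorem 7 in Section 4 gives a bound with no factor of $n$ for shuffled versions of both nonseparable algorithms of [1].

## 3. Smooth problems

The difficulty is that the gradient may concentrate on blocks that have already been visited. We avoid estimating it there. Instead, we compare the iterate with a random point that **agrees with it on all visited blocks and evolves as a martingale**. The construction is related to the classical martingale for sampling without replacement [13].

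**Lemma 5 (moving comparison point).** Let $U$ be a set of $m\ge2$ blocks. Let $w=y-x$ and $\delta$ be supported on $U$, and put $\xi=w-\delta$. For $i$ uniform on $U$, define

$$x^+=x+\delta^i,\qquad y^+=y+\frac{\xi-m\xi^i}{m-1}.$$

Then $y^+-x^+$ is the restriction of $(mw-\delta)/(m-1)$ to $U\setminus\{i\}$, and

$$\mathbb Ef(y^+)\le f(y)+\frac{m-\mu}{2(m-1)^2}\|w-\delta\|^2.$$

*Proof.* Block $i$ of $y^+$ is $y^i-\xi^i=x^i+\delta^i$. For $j\ne i$, block $j$ of $y^+-x^+$ is $w^j+\xi^j/(m-1)$. This proves the first claim.

Put $z=y+\xi/(m-1)$. Then $y^+=z-\frac m{m-1}\xi^i$ differs from $z$ in a single block. Applying (S) at $z$ and averaging gives

$$\mathbb Ef(y^+)\le f(z)+\langle\nabla f(z),y-z\rangle+\frac{m\|\xi\|^2}{2(m-1)^2}.$$

By (C), the first two terms sum to at most $f(y)-\frac{\mu\|\xi\|^2}{2(m-1)^2}$. ∎

### Proof of Theorem 1

Let $\Phi(x,y)=f(x)-f(y)-\frac{1-\mu}2\|y-x\|^2$. Let $D_U(x)\ge0$ be the expected decrease when the blocks of $U$ are visited once each in random order. We prove by induction on $m=|U|$ that

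$$D_U(x)\ge\tfrac12\Phi(x,y)\quad\text{whenever }w=y-x\text{ is supported on }U.$$

Write $\Phi=\Phi(x,y)$. Let $g$ be the restriction of $\nabla f(x)$ to $U$, and let $d$ be the expected decrease in the first step. By (S) and (C),

$$d\ge\frac{\|g\|^2}{2m},\qquad \langle g,w\rangle+\tfrac12\|w\|^2\le-\Phi.\tag{1}$$

If $m=1$, then $d\ge\frac12\|g\|^2\ge\max(\Phi,0)$, which suffices.

Let $m\ge2$, and put

$$a=\frac{m-\mu}{(m-1)^2},\qquad b=\frac{1-\mu}{m-1},\qquad \gamma=1+a+b.$$

Then $a,b\ge0$ and $\gamma=ma$. Lemma 5 with $\delta=-g$ gives

$$\mathbb E\Phi(x^+,y^+)\ge f(x)-d-f(y)-\frac a2\|w+g\|^2-\frac b{2m}\|mw+g\|^2.$$

Expanding the squares and using (1),

$$\begin{aligned}
\frac a2\|w+g\|^2+\frac b{2m}\|mw+g\|^2
&=\frac{1-\mu}2\|w\|^2+(a+b)\Big(\langle g,w\rangle+\frac12\|w\|^2\Big)+(\gamma+b)\frac{\|g\|^2}{2m}\\
&\le\frac{1-\mu}2\|w\|^2-(a+b)\Phi+(\gamma+b)d.
\end{aligned}$$

Since $1+b\le\gamma$, it follows that

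$$\mathbb E\Phi(x^+,y^+)\ge\gamma\Phi-(1+b+\gamma)d\ge\gamma(\Phi-2d).$$

The vector $y^+-x^+$ is supported on $U\setminus\{i\}$, so the induction hypothesis applies. Using also $D_{U\setminus\{i\}}\ge0$ and $\gamma\ge1$,

$$D_U(x)=d+\mathbb ED_{U\setminus\{i\}}(x^+)\ge d+\tfrac12\max\{0,\gamma(\Phi-2d)\}\ge\tfrac12\Phi.\qquad∎$$

### Proof of Corollary 2

Write $G=f(x)-f^*$.

**(a)** Take $y=x+\mu(x^*-x)$. Strong convexity gives $f(y)\le f(x)-\mu G-\frac{\mu^2(1-\mu)}2\|x-x^*\|^2$. Hence $\Phi(x,y)\ge\mu G$, and the rate follows.

For optimality, fix $\mu\in(0,1)$ and take scalar blocks with

$$f(x)=\frac\mu2\|x\|^2+\frac{1-\mu}2\Big(\sum_ix^i\Big)^2,\qquad X_0=(1,\dots,1).$$

Put $L=\mu+(1-\mu)n$, so that $f(X_0)=nL/2$. In any order, the successive steps are $-L,-\mu L,-\mu^2L,\dots$. As $n\to\infty$,

$$\frac{f(X_1)}{f(X_0)}\ge\frac{\mu}{nL}\sum_{k<n}(1-\mu^kL)^2\longrightarrow\frac\mu{1+\mu},\qquad\frac{\Phi(X_0,0)}{f(X_0)}\longrightarrow1.$$

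Letting $\mu\uparrow1$ proves both optimality claims.

**(b)** By (S), the sublevel set contains $x^*+z$ whenever $z\in E_1$ and $\frac12\|z\|^2=f(X_0)-f^*$. So $G\le R^2/2$ on that set. Taking $y=x+(G/R^2)(x^*-x)$ gives $D(x)\ge G^2/(4R^2)$.

By Jensen's inequality, $e_k=\mathbb Ef(X_k)-f^*$ satisfies $e_{k+1}\le e_k-e_k^2/(4R^2)$. Hence $1/e_K\ge2/R^2+K/(4R^2)$.

**(c)** The function minimised by $p=p(x)$ is $(1-\mu)$-strongly convex. Therefore $\Phi(x,p)\ge\frac\nu2\|p-x\|^2=\|\nabla f(p)\|^2/(2\nu)$. Now sum Theorem 1 over the epochs. This stationarity measure is the one used in [14].

**(d)** We use inexact accelerated proximal point iterations, as in [15]. Convexity and (S) give

$$f(x+z)\le\frac1n\sum_if(x+nz^i)\le f(x)+\langle\nabla f(x),z\rangle+\frac n2\|z\|^2.$$

Let $f_z=f+\frac12\|\cdot-z\|^2$, with minimiser $p$ and minimum value $e(z)$. The envelope $e$ is 1-smooth and $q$-strongly convex, where $q=\mu/(1+\mu)$, and $\nabla e(z)=z-p$.

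Apply (a) to $f_z/2$, with modulus $1/2$. After $T$ shuffled epochs from $z$, we obtain $p$, and hence $\nabla e(z)$, with an error $\xi$ satisfying

$$\mathbb E\|\xi\|^2\le(n+1)(3/4)^T\|\nabla e(z)\|^2.$$

Use this gradient estimate in Nesterov's iteration, started at $x=v=X_0$:

$$z=\frac{x+\sqrt q\,v}{1+\sqrt q},\qquad x^+=z-\nabla e(z),\qquad v^+=(1-\sqrt q)v+\sqrt q\,z-\frac{\nabla e(z)}{\sqrt q}.$$

With exact gradients, $V=e(x)-f^*+\frac q2\|v-x^*\|^2$ contracts by $1-\sqrt q$ [16]. The error changes $\sqrt{V^+}$ by at most $\|\xi\|$, because $\sqrt{e-f^*}$ is $2^{-1/2}$-Lipschitz.

Also $\|\nabla e(z)\|^2\le\|z-x^*\|^2\le2V/q$. Thus $T=O(\log(n/\mu))$ ensures $\mathbb E\|\xi\|^2\le qV/16$, and Minkowski's inequality gives $\mathbb EV^+\le(1-\sqrt q/4)^2V$. Finally, $f(x)-f^*\le nV/q$, and initially $V\le2(f(X_0)-f^*)$. ∎

## 4. General steps and the nonseparable model

Consider one epoch $x_0,\dots,x_n$ with order $\pi$. Let $U_k$ be the set of blocks unvisited after $k$ steps, and let $g_k=\nabla f(x_k)$. For $i\in U_k$, let $\delta_k^i\in E_i$ be the step that would be taken if $i$ came next. In this section it may be any function of $i$ and $\pi_1,\dots,\pi_k$.

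Let $I=\pi_n$ be the last block. Given $\pi_1,\dots,\pi_k$ with $k<n$, both $I$ and $\pi_{k+1}$ are uniform on $U_k$. In particular,

$$S:=\sum_{k<n}\mathbb E\|\delta_k^I\|^2=\sum_{k<n}\mathbb E\|x_{k+1}-x_k\|^2.$$

**Lemma 6.** Let $f$ be convex and satisfy (S). Fix $y$, and put $w=y-x_0$, $W=\|w\|^2$ and $\zeta_k=nw^I-\sum_{j<k}\delta_j^I$. For $0\le k\le n/2$,

$$\mathbb E\|\zeta_k\|^2\le n(2W+S),\qquad \mathbb Ef(x_k)\le f(y)-\mathbb E\langle g_k^I,\zeta_k\rangle+16W+12S.$$

*Proof.* Since $\mathbb E\|w^I\|^2=W/n$, Cauchy–Schwarz gives $\mathbb E\|\zeta_k\|^2\le2nW+2kS$. This is the first bound.

Starting at $y_0=y$, apply Lemma 5 at each step to obtain points $y_j$. The vector $w_j=y_j-x_j$ is supported on $U_j$, and by induction $(n-j)w_j^I=\zeta_j$. So $\mathbb E\|w_j^I\|^2\le4(2W+S)/n$ for $j\le n/2$.

For $j<k$ we have $m=n-j\ge2$, and Lemma 5 with $\mu=0$ gives

$$\mathbb Ef(y_{j+1})-\mathbb Ef(y_j)\le\frac{m^2}{2(m-1)^2}\mathbb E\|w_j^I-\delta_j^I\|^2\le4\mathbb E\|w_j^I\|^2+4\mathbb E\|\delta_j^I\|^2.$$

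Summing yields $\mathbb Ef(y_k)\le f(y)+16W+12S$. Finally, $f(x_k)\le f(y_k)-\langle g_k,w_k\rangle$ by convexity, and $\mathbb E\langle g_k,w_k\rangle=\mathbb E\langle g_k^I,\zeta_k\rangle$. ∎

We now treat the model of [1], without rescaling. Let $F=f+\psi$, where $\nabla f$ has block Lipschitz constants $L_i>0$ and $\psi$ is $C^2$ and possibly nonseparable. Assume that $F$ is convex and that $F(x)/\|x\|\to\infty$ as $\|x\|\to\infty$. Define

$$\mathcal S=\{F\le F(X_0)\},\qquad\Gamma=\max_{\mathcal S}\|\nabla F\|,\qquad\mathcal K=\{\|\nabla F\|\le\Gamma\}.$$

Both sets are compact, the second because $F(x)\le F(0)+\Gamma\|x\|$ on it. Put $\Lambda=\max_i\big(L_i+\max_{\mathcal K}\|\nabla^2_{ii}\psi\|\big)$. This involves only diagonal blocks of the Hessian.

**Theorem 7.** Suppose that at every $x\in\mathcal S$, the step $\delta$ that a method takes in block $i$ satisfies

$$F(x+\delta)\le F(x)-\tfrac\eta2\|\delta\|^2,\qquad\|(\nabla F(x))^i\|\le\beta\|\delta\|,\tag{2}$$

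where $\eta,\beta>0$. Put $\Theta=1+26\Lambda/\eta+2\beta^2/(\eta\Lambda)$. Then, for $x\in\mathcal S$ and $G,r$ as in Theorem 3, a shuffled epoch satisfies

$$D(x)\ge\frac{G^2}{2\Theta\,(G+34\Lambda r^2)}.$$

Sections 3 and 4 of [1] establish (2) for their algorithms CPG and CGD, regardless of the order. There $\eta=\eta_{\min}$, and $\beta$ is their stepsize or block-curvature bound, maximised over $\mathcal S$.

*Proof.* We first replace $F$ by a globally block-smooth function. Let

$$\tilde F(x)=\min_p\{F(p)+\Gamma\|x-p\|\}.$$

This function is convex, is at most $F$, and equals $F$ on $\mathcal K$. Any minimising $p$ lies in $\mathcal K$, and

$$\tilde F(x+z)\le F(p+z)+\Gamma\|x-p\|,$$

with equality at $z=0$. A convex function touched from above by a differentiable function is differentiable there. So $\tilde F$ is differentiable, and $\nabla\tilde F=\nabla F$ on $\mathcal K$.

The same inequality shows that, along any unit-speed line in a block direction, the upper symmetric second derivative of $\tilde F$ is everywhere at most $\Lambda$. By Schwarz's criterion, subtracting $\Lambda t^2/2$ leaves a concave function of the line parameter $t$. Thus $\tilde F/\Lambda$ satisfies (S).

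Write $D=D(x)$ and $g_k=\nabla F(x_k)$. By (2), $S\le2D/\eta$, and some $k\le n/2$ has $\mathbb E\|g_k^I\|^2\le2\beta^2S/n$. Lemma 6 applied to $\tilde F/\Lambda$ gives

$$\begin{aligned}F(x)-D-F(y)&\le\sqrt{2\beta^2S(2W+S)}+\Lambda(16W+12S)\\&\le17\Lambda W+(13\Lambda+\beta^2/\Lambda)S.\end{aligned}$$

Hence $F(x)-F(y)-17\Lambda W\le\Theta D$. Take $y=x+s(x^*-x)$ with $s=G/(G+34\Lambda r^2)$. The left side is then at least $sG/2$. ∎

## 5. Proof of Theorem 3

We return to $F=f+h$ with proximal steps. Keep the epoch notation of Section 4, with $x_0=x$ and $D=D(x)$. For $i\in U_k$ and $z\in E_i$, define

$$q_k^i(z)=\langle g_k^i,z\rangle+h_i(x_0^i+z)-h_i(x_0^i),\qquad\Delta_k^i=-\min_z\{q_k^i(z)+\tfrac12\|z\|^2\}.$$

The minimiser is $\delta_k^i$. Put $d_k=\mathbb E\Delta_k^I$. The definition, strong convexity of the subproblem, and (S) give, respectively,

$$-q_k^i(z)\le\Delta_k^i+\tfrac12\|z\|^2,\qquad\tfrac12\|\delta_k^i\|^2\le\Delta_k^i,\qquad F(x_{k+1})\le F(x_k)-\Delta_k^{\pi_{k+1}}.\tag{3}$$

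In particular, $\sum_kd_k\le D$ and $S\le2D$.

**A Bregman estimate.** For $j<k$, let $\mathcal E_{jk}=f(x_k)-f(x_j)-\langle g_j,x_k-x_j\rangle$. By (3),

$$\mathcal E_{jk}=F(x_k)-F(x_j)-\sum_{l=j}^{k-1}q_j^{\pi_{l+1}}\big(\delta_l^{\pi_{l+1}}\big)\le\sum_{l=j}^{k-1}\Delta_j^{\pi_{l+1}}.$$

Given the first $j$ steps, each $\pi_{l+1}$ in this sum is uniform on $U_j$. Therefore

$$\mathbb E\,\mathcal E_{jk}\le(k-j)d_j.\tag{4}$$

The function $f-f(x_j)-\langle g_j,\cdot-x_j\rangle$ is nonnegative and satisfies (S). Taking one block gradient step on it from $x_k$ shows that

$$\|g_k^i-g_j^i\|^2\le2\mathcal E_{jk}\quad\text{for every }i.\tag{5}$$

**General $f$.** Let $y\in\operatorname{dom}h$. We have

$$\mathbb Eh(x_k)-h(y)=\sum_{j<k}\mathbb E\big[h_I(x_0^I+\delta_j^I)-h_I(x_0^I)\big]-n\,\mathbb E\big[h_I(y^I)-h_I(x_0^I)\big].$$

Adding this to Lemma 6 gives, for $k\le n/2$,

$$\mathbb EF(x_k)-F(y)\le16W+24D-n\,\mathbb Eq_k^I(w^I)+\sum_{j<k}\mathbb Eq_k^I(\delta_j^I).$$

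By (3), $-n\,\mathbb Eq_k^I(w^I)\le nd_k+W/2$. Since $q_j^I(\delta_j^I)\le0$, Cauchy–Schwarz and (3)–(5) give

$$\mathbb Eq_k^I(\delta_j^I)\le\mathbb E\langle g_k^I-g_j^I,\delta_j^I\rangle\le\sqrt{2kd_j}\sqrt{2d_j}=2\sqrt k\,d_j.$$

Choose $k<\lceil n^{2/3}/2\rceil$ with $d_k\le2D/n^{2/3}$. As $\mathbb EF(x_k)\ge F(x)-D$, we obtain

$$F(x)-F(y)\le17W+29n^{1/3}D.$$

Taking $y=x+s(x^*-x)$ with $s=G/(G+34r^2)$ proves the first bound.

**Quadratic $f$.** Let $Q$ be the Hessian and write $\|z\|_Q^2=\langle z,Qz\rangle$. Then (4) reads $\mathbb E\|x_k-x_j\|_Q^2\le2(k-j)d_j$. By convexity and (3),

$$F(x)-F(y)\le-n\,\mathbb Eq_0^I(w^I)\le nd_k+\tfrac12W+n\,\mathbb E\langle g_k^I-g_0^I,w^I\rangle.\tag{6}$$

Put $\hat w_k=\frac n{n-k}\sum_{i\in U_k}w^i$. A given block lies in $U_k$ with probability $p_1=(n-k)/n$. A given pair does so with probability $p_2=p_1\frac{n-k-1}{n-1}\le p_1^2$. Since $\|w^i\|_Q\le\|w^i\|$, for $k\le n/2$ we get

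$$\mathbb E\|\hat w_k\|_Q^2\le\frac{p_2}{p_1^2}\|w\|_Q^2+\frac{p_1-p_2}{p_1^2}W\le\|w\|_Q^2+\frac{4k}nW.$$

Conditioning on the first $k$ steps therefore gives, for $j<k\le n/2$,

$$n\,\mathbb E\langle g_k^I-g_j^I,w^I\rangle=\mathbb E\langle Q(x_k-x_j),\hat w_k\rangle\le\sqrt{2kd_j}\,\Big(\|w\|_Q+2\sqrt{kW/n}\Big).\tag{7}$$

Let $\ell$ be the largest integer with $2^{\ell+1}-2\le n/2$. Then $n/8<2^\ell\le n$. For $0\le l\le\ell$, let $D_l$ be the sum of $d_j$ over $2^l-1\le j\le2^{l+1}-2$, and choose $j_l$ in this range with $d_{j_l}\le2^{-l}D_l$. Then

$$j_0=0,\qquad nd_{j_\ell}\le8D,\qquad2j_{l+1}d_{j_l}\le8D_l,\qquad\sum_lj_l\le n.$$

Use (6) with $k=j_\ell$, and telescope its last term along $j_0,\dots,j_\ell$. By (7) and Cauchy–Schwarz,

$$\begin{aligned}F(x)-F(y)&\le8D+\tfrac12W+\sqrt{8D}\big(\sqrt\ell\,\|w\|_Q+2\sqrt W\big)\\&\le24D+W+\sqrt{8\ell D}\,\|w\|_Q.\end{aligned}$$

Take $y=x+s(x^*-x)$ with $s\in(0,1]$. Optimality of $x^*$ gives $\|x-x^*\|_Q^2\le2G$, so the last term is at most $sG/2+8s\ell D$. Hence

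$$sG/2-s^2r^2\le(24+8s\ell)D.$$

The choice $s=G/(G+4r^2)$ makes the left side at least $sG/4$, which proves the second bound. ∎

## 6. Proof of Theorem 4

The example has three groups of coordinates. Progress requires raising the first group, and either of the other two can block it. In each epoch one blocker is removed while the other is quickly built up. The new blocker sits on coordinates that have already been visited, so it remains until the next epoch.

### The function

Let $M$ be a large integer, and put

$$p=M^3,\quad n=3p,\quad N=4M^2,\quad\rho=10^{-2},\quad\sigma=0.8\rho,\quad\epsilon=10^{-7}.$$

Assume $M\ge4/\epsilon$, so that $N\le\epsilon p$. Split the coordinates into groups $\mathcal A,\mathcal B,\mathcal C$ of size $p$, with coordinate sums $A,B,C$. Write $t_\pm=\max(\pm t,0)$, and define

$$u=\frac{A+MB+C-\rho p}N,\qquad v=\frac{A+B+MC-\rho p}N,\qquad\lambda=1-u_+-v_+,$$

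$$f(x)=\tfrac14\|x\|^2-A-(1-\sigma)(B+C)+\tfrac N2(u_+^2+v_+^2).$$

This function is $\frac12$-strongly convex. Its coordinate Lipschitz constants are at most $\frac12+(M^2+1)/N\le1$. For other values of $n$, add coordinates that appear only in $\frac14\|x\|^2$ and start at zero. They never move, and the order of the remaining coordinates is still uniform.

The projected steps are

$$x^i\leftarrow\begin{cases}(x^i/2+\lambda)_+,&i\in\mathcal A,\\(x^i/2+\lambda-\sigma-(M-1)u_+)_+,&i\in\mathcal B,\\(x^i/2+\lambda-\sigma-(M-1)v_+)_+,&i\in\mathcal C.\end{cases}$$

They preserve the conditions $x\in[0,2]^n$ and $0\le\lambda\le1$. Indeed, a coordinate increases by at most $\lambda$, which lowers $\lambda$ by at most $(M+1)\lambda/N\le\lambda$. Under these conditions $u,v\le1$, and one step changes $\lambda$ by at most $2(M+1)/N\le\epsilon$.

Call $x\in[0,2]^n$ **$\mathcal B$-loaded** if $0\le\lambda\le\rho$, all coordinates in $\mathcal B$ are at most $\rho/3$, and all coordinates in $\mathcal C$ vanish. Define **$\mathcal C$-loaded** symmetrically.

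**Lemma 8.** Suppose $x_0$ is $\mathcal B$-loaded and $A_0\le\epsilon p$. With probability at least $1-8n^2e^{-\epsilon^2M/3}$, the point $x_n$ after one shuffled epoch is $\mathcal C$-loaded and $A_n\le A_0+53N$. The same holds with $\mathcal B$ and $\mathcal C$ exchanged.

*Proof.* From $u_0\le1$ we get $B_0\le N$, and hence $v_0<0$. So $u_0=1-\lambda_0\in[1-\rho,1]$, and $|MB_0/p-\rho|\le\epsilon$.

**Concentration.** An interval $[s,t]$ consists of steps $s+1,\dots,t$. Define its *duration* as $\tau=(t-s)/(3N)$. With the stated probability, the coordinates visited in every interval satisfy all of the following:

- The numbers visited in $\mathcal A$ and in $\mathcal C$, divided by $N$, are each within $\epsilon(1+\tau)$ of $\tau$.
- The sum of $x_0^i/N$ over visited $i\in\mathcal A$ is at most $2\epsilon(1+\tau)$.
- The sum of $Mx_0^i/N$ over visited $i\in\mathcal B$ is within $2\epsilon(1+\tau)$ of $\rho\tau$.

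To see this, note that each of the four quantities is a sum sampled without replacement from numbers in $[0,1/M]$. Their means are $\tau$, $\tau$, $\tau A_0/p$ and $\tau MB_0/p$, all at most $\tau$. Bernstein's inequality holds without replacement [17, Theorem 4]. It bounds the probability of a deviation larger than $\epsilon(1+\tau)$ by

$$2\exp\Big(-\frac{M\epsilon^2(1+\tau)^2}{2\tau+2\epsilon(1+\tau)/3}\Big)\le2e^{-\epsilon^2M/3}.$$

A union bound over at most $n^2$ intervals gives the claim. The rest of the proof is deterministic.

**A drift bound.** Write $\Delta$ for the change over an interval, and put $e=4\epsilon(1+\tau)$. Note that $e\le0.001\rho$ when $\tau\le24$.

A step in $\mathcal A$ changes $A$ by $\lambda-x_0^i/2$. A step in $\mathcal B$ lowers $B$ by at most $x_0^i$. The sum $C$ never decreases, since its coordinates start at zero and are visited once. So on an interval where $\lambda\ge\theta\ge0$ throughout,

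$$\Delta u\ge(\theta-\rho)\tau-e,\qquad\Delta v\ge\theta\tau-e.\tag{8}$$

**Step 1: the first $72N$ steps.** This window has duration 24. By (8) with $\theta=0$, we have $u>1/2$ throughout it. Every visit to $\mathcal B$ in the window therefore sets that coordinate to zero. On its subintervals,

$$M\Delta B/N\le-\rho\tau+2\epsilon(1+\tau).\tag{9}$$

Also $\lambda\le1.01\rho$ in the window. Indeed, a maximal run of indices with $\lambda>\rho$ starts with $\lambda\le\rho+\epsilon$. By (8) with $\theta=\rho$, each of $u_+$ and $v_+$ falls by at most $0.001\rho$ during the run.

**Step 2: some $t_1\le51N$ has $v_{t_1}\ge0$.** Suppose not. Then on $[0,51N]$ we have $\lambda=1-u$, and each visit to $\mathcal C$ adds $(\lambda-\sigma)_+$ to $C$.

On a subinterval where $\lambda\le0.85\rho$, visits to $\mathcal A$ add at most $0.85\rho$ each, and visits to $\mathcal C$ add at most $0.05\rho$ each. Together with (9), this gives

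$$\Delta\lambda\ge0.1\rho\tau-e.$$

So $\lambda$ exceeds $0.85\rho$ by index $27N$. Any later run with $\lambda\le0.85\rho$ starts at or above $0.85\rho-\epsilon$. The same inequality then shows that $\lambda\ge0.84\rho$ on $[27N,51N]$.

That interval has duration 8, so

$$C_{51N}\ge0.04\rho\,(8-9\epsilon)N>\rho N/4=\rho p/M.$$

This forces $v_{51N}>0$, a contradiction.

**Step 3: $\lambda$ falls to $0.6\rho$.** The quantity $u-v=(M-1)(B-C)/N$ is at most 1 at $t_1$. By (9), it is at most $1-\rho$ at $t_2=t_1+6N$. It cannot increase while visits to $\mathcal B$ keep producing zeros. For as long as that holds after $t_2$,

$$\lambda\le\rho\quad\Longrightarrow\quad v\ge0,\tag{10}$$

because $v<0$ would give $u<1-\rho$ and hence $\lambda>\rho$.

On any interval $[s,t]$ where $\lambda\ge0.6\rho$, (8) gives

$$\lambda_t\le\lambda_s+(v_s)_--0.2\rho\tau+2e.\tag{11}$$

We have $\lambda_{t_2}\le1.01\rho$, and $v_{t_2}\ge-0.001\rho$ by (8). So (11) rules out $\lambda>0.6\rho$ on all of $[t_2,t_2+9N]$. Hence some $t_3\in[t_2,66N]$ has $\lambda_{t_3}\le0.6\rho$.

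**Step 4: the rest of the epoch.** We show by induction on $t\ge t_3$ that all visits to $\mathcal B$ up to step $t$ produce zeros, and that $\lambda_t\le0.61\rho$. Both statements hold at $t_3$.

If they hold through $t-1$, then a visit to $\mathcal B$ at step $t$ produces zero, because $\rho/6+0.61\rho-\sigma<0$.

If $\lambda_t>0.6\rho$, let $s>t_3$ be the start of the current run above $0.6\rho$. Then $\lambda_s\le0.6\rho+\epsilon$, so $v_s\ge0$ by (10). Now (11) gives

$$\lambda_t\le0.6\rho+\epsilon-0.2\rho\tau+8\epsilon(1+\tau)\le0.61\rho.$$

This completes the induction.

**Conclusion.** We have $B_n=0$ and $0\le\lambda_n\le\rho$. Since $\lambda\le1.01\rho$ throughout the epoch, every coordinate in $\mathcal C$ is at most $0.21\rho$. So $x_n$ is $\mathcal C$-loaded.

Finally, $v_n-v_{t_1}\le1$ and $C_n\ge C_{t_1}$ imply

$$A_n\le A_{t_1}+B_{t_1}+N\le(A_0+51N)+N+N.\qquad∎$$

### Completion of the proof

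Start with $x^i=(\rho p+N)/(Mp)$ on $\mathcal B$ and zero elsewhere. This point has $u=1$, $v<0$ and $A=0$, and it is $\mathcal B$-loaded.

Apply Lemma 8 repeatedly. With probability tending to 1, every $X_K$ with

$$K\le\frac{\epsilon p}{53N}=\frac{\epsilon M}{212}$$

is loaded and has $A\le\epsilon p$. At such a point $B+C\le N$, so $F\ge-A-B-C\ge-2\epsilon p$. Also $F(X_0)\le N\le\epsilon p$. The total decrease is therefore at most $3\epsilon p$.

The point equal to $\rho$ on $\mathcal A$ and zero elsewhere has value $-\rho p+\rho^2p/4$. Hence $F(X_0)-F^*\ge0.9\rho p$, and the total decrease is less than one percent of the initial gap. Since $M$ is of order $n^{1/3}$, Theorem 4 follows. ∎

## 7. What remains open

These results compare worst-case guarantees. They do not settle the finer conjecture of [11], that shuffling has a better asymptotic rate than independent sampling on every positive definite quadratic. Theorem 4 concerns the standard stepsize, and its constants make it a purely asymptotic statement. It determines the worst-case loss for composite problems, but not the joint dependence on $n$ and $\kappa$ when $\kappa$ is large.
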